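\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
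\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1}}
\newcommand{\step}[2]{\smallskip\noindent\emph{\underline{Step #1}: #2}}

\begin{document}

\title[Electrodiffusion across a capacitive membrane]{Electroneutral Electrodiffusion across a Capacitive Cell Membrane: Strong Well-Posedness and Stability of Rest States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the electroneutral Nernst--Planck equations inside and outside biological cells, coupled through membranes that store charge and carry ion channels. This system includes the model of Mori, Jerome and Peskin and the KNP-EMI model of computational neuroscience. Both are used in simulations, but to our knowledge no existence or uniqueness theorem is available for either of them.

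We prove that the system is locally well-posed for large data, in every dimension $d\ge2$. The number of species, their valences and diffusivities, and the smooth channel kinetics are arbitrary. The solutions are strong for positive times, and they continue as long as they stay H\"older continuous and away from the boundary of the state space. The capacitive current couples bulk and membrane at the highest order. We control it by showing that the impedance of the electrolyte has positive real part for every nonnegative distribution of this current among the species. For ohmic currents and small capacitance, we also show in both models that solutions starting near a rest state are global and converge exponentially to a rest state.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the well-posedness of the electroneutral cell-by-cell models of electrophysiology. Electrical activity in nerve and heart tissue is usually described under the assumption that the ion concentrations are constant. That assumption fails in narrow extracellular clefts and during sustained activity. The Poisson--Nernst--Planck equations describe such situations, but they require the resolution of Debye layers about one nanometer thick.

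Mori, Jerome and Peskin \cite{MJP:07} proposed to impose electroneutrality in the bulk and to treat the Debye layers as charges on a capacitor. A variant, the KNP-EMI model, was introduced in \cite{ESEHR:20}. It is now used for simulations in reconstructed brain tissue \cite{BEHR:24,HCE:25}. Whether these initial value problems have solutions has, as far as we know, remained open. The question is not a formality: a closely related choice of membrane conditions is ill-posed \cite{Mor:09}.

The difficulty is the capacitive current. The jump $v$ of the electric potential across the membrane solves an evolution equation of order one, driven by the concentrations. In turn, $\del_tv$ appears in the flux condition of every species. The concentrations solve a cross-diffusion system of order two, and both couplings belong to the principal part.

Our approach comes from the work of Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a \cite{BCST:26} on Stokes flow coupled to a poroelastic plate. They carry the pressure jump as an unknown on the interface and use a lifting operator to turn the interface conditions into an operator with values in an extrapolation space. They then adjoin the components without spatial smoothing as further blocks, and obtain stability by treating essential and point spectrum separately. We follow this scheme, with the membrane potential in place of the pressure jump and the gating variables in place of the averaged pressure. It accounts for all channel currents. The capacitive current is not of lower order, and for it we need a new positivity property of the electrolyte (Lemma~\ref{lem:symbol}).

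Section~\ref{sec:model} introduces a system that contains both models. In Section~\ref{sec:strong}, we prove maximal $\rL^q$-regularity for its principal part and deduce the first main result, Theorem~\ref{thm:local}, on existence, uniqueness, regularity and continuation of solutions. In Section~\ref{sec:global}, we analyze the spectrum at rest states and obtain the second main result, Theorem~\ref{thm:global}, on global existence and exponential convergence. The published results that we use are stated in Appendix~\ref{sec:app}.

\section{Literature review}

The electroneutral model was formulated in \cite{MJP:07} and related to the Poisson--Nernst--Planck system by matched asymptotics in \cite{Mor:09}. A numerical method is given in \cite{MP:09}. For the KNP-EMI model and its discretization, see \cite{ESEHR:20,BEHR:24,EBK:24,HCE:25}. These works concern modeling and computation.

The closest analytical results treat constant concentrations. In that case the potential is harmonic on both sides of the membrane, and the problem reduces to a semilinear equation on the membrane. Well-posedness was proved by Colli Franzone and Savar\'e \cite{CFS:02}, Veneroni \cite{Ven:06}, and Matano and Mori \cite{MM:11}. In the present problem the conductivity is itself unknown, and the membrane equation is coupled at the highest order to a quasilinear system in the bulk.

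Electroneutral Nernst--Planck systems with electrode boundary conditions were studied by Amann and Renardy \cite{AR:94} and by Choi and Lui \cite{CL:95}. They do not involve the capacitive membrane considered here. For positive Debye length, we refer to \cite{BFS:14}, and to \cite{Lee:26} for a model in which smooth barriers replace the membrane. The stability of spatially homogeneous pump-leak models is analyzed in \cite{Mor:12}.

On the side of methods, the treatment of boundary conditions as perturbations goes back to Greiner \cite{Gre:87} and Amann \cite{Ama:93}. It was applied to porous interfaces in \cite{BHR:25} and \cite{BCST:26}. The problem in \cite{BCST:26} is linear and posed in Hilbert spaces, whereas we work in $\rL^q$ with large $q$ in order to treat the nonlinearity. Boundary symbols with two different scalings also occur in the theory of Denk, Pr\"uss and Zacher \cite{DPZ:08}, which concerns parabolic systems without an elliptic constraint.

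\medskip
The contributions of this paper are as follows.
\begin{itemize}
\item \textbf{Coupling structure:} The principal part has maximal regularity for every nonnegative distribution of the capacitive current. The sign condition cannot simply be dropped.
\item \textbf{Well-posedness:} Both models have unique local strong solutions for large data, without compatibility conditions and without restrictions on the diffusivities.
\item \textbf{Long-time behavior:} For ohmic currents and small capacitance, rest states are nonlinearly stable in both models.
\end{itemize}

\section{The model problem}\label{sec:model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain. The cells occupy a nonempty open set $\Omega_i$ with smooth boundary $\Gamma$ and $\overline{\Omega_i}\subset\Omega$. We put $\Omega_e=\Omega\setminus\overline{\Omega_i}$ and $\Omega_*=\Omega_i\cup\Omega_e$, and $n$ is the unit normal on $\Gamma$ pointing into $\Omega_e$. For a function $f$ on $\Omega_*$, we write $f^r$, $r\in\{i,e\}$, for its restriction to $\Omega_r$ and for the trace of this restriction. The jump is $[f]=f^i-f^e$. All quantities are dimensionless.

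\head{The bulk equations.}
There are $N\ge2$ species with valences $z_k\ne0$. The diffusivities $D_k>0$ and the fixed charge density $\rho\in\R$ are constant on $\Omega_i$ and on $\Omega_e$. The concentrations $c_k>0$ and the potential $\phi$ satisfy
\begin{equation}\label{eq:bulk}
\left\{\begin{aligned}
z_k\del_tc_k+\mdiv J_k&=0,\qquad J_k=-D_k\bigl(z_k\nabla c_k+z_k^2c_k\nabla\phi\bigr),\\
\textstyle\sum_kz_kc_k+\rho&=0
\end{aligned}\right.\qquad\text{in }(0,T)\times\Omega_*.
\end{equation}
Here $J_k$ is the electric current carried by species $k$.

\head{Coupling conditions.}
Let $C_m>0$ be the capacitance, and let $w$ be a vector of $M\ge0$ membrane variables. On $(0,T)\times\Gamma$, we require
\begin{equation}\label{eq:membrane}
v=[\phi],\qquad J_k^r\cdot n=\alpha_k^r\,C_m\del_tv+j_k^r\quad(r=i,e),\qquad \del_tw=R.
\end{equation}
Thus $\alpha_k^r$ is the share of the capacitive current carried by species $k$ on side $r$.

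\begin{asu}\label{asu}
For an open set $\cO\subset\R^M$, the maps $\alpha^r$, $j^r$ and $R$ are smooth functions of $(c^i,c^e,v,w)\in(0,\infty)^{2N}\times\R\times\cO$, and
\[
\alpha_k^r\ge0,\qquad\sum_k\alpha_k^r=1,\qquad \sum_kj_k^i=\sum_kj_k^e\eqqcolon j_0 .
\]
\end{asu}

Time-dependent stimuli and nonuniform channel densities can be included as components of $w$ with $\del_tw_l=1$ or $\del_tw_l=0$.

\head{The two models.}
Let $I_k$ be the channel current of species $k$, a smooth function of $c^i$, $c^e$, $v$ and of gating variables $m$ that solve an ordinary differential equation. Set
\begin{equation}\label{eq:weights}
b_k=z_k^2c_k,\qquad\sigma=\sum_kD_kb_k,\qquad\nu_k=\frac{D_kb_k}{\sigma},\qquad\beta_k=\frac{b_k}{\sum_lb_l}.
\end{equation}
\begin{enumerate}[(I)]
\item The \emph{KNP-EMI model} \cite{ESEHR:20} has $w=m$, $\alpha^r=\nu^r$ and $j_k^r=I_k$.
\item The \emph{Mori--Jerome--Peskin model} \cite{MJP:07,MP:09} has a relaxation time $\tau>0$ and reads
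\[
J_k^r\cdot n=\del_t(\alpha_k^rC_mv)+I_k,\qquad\tau\del_t\alpha^r=\beta^r-\alpha^r.
\]
It has the form \eqref{eq:membrane} with $w=(m,\alpha^i,\alpha^e)$, where $\alpha^r$ ranges over the open simplex, and with $j_k^r=I_k+C_mv(\beta_k^r-\alpha_k^r)/\tau$.
\end{enumerate}
In model (II), $\alpha^r$ can be any point of the open simplex. This is why we need a linear theory for all such weights.

\head{Initial and boundary conditions.}
With $n$ also denoting the normal on $\del\Omega$, we impose
\begin{equation}\label{eq:data}
J_k\cdot n=0\ \text{ on }\del\Omega,\qquad\int_\Omega\phi=0,\qquad(c,v,w)|_{t=0}=(c_0,v_0,w_0).
\end{equation}

\head{Weak formulation.}
Let $\one=(1,\dots,1)$ and $V=\{u\in\R^N:u\cdot\one=0\}$. We replace $c$ by $u_k=z_kc_k+\rho/N$, so that electroneutrality means $u\in V$. For vector-valued test functions $\eta$ on $\Omega_*$, which may jump across $\Gamma$, set
\[
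\fa(u,\phi;\eta)=\sum_k\int_{\Omega_*}D_k(\nabla u_k+b_k\nabla\phi)\cdot\nabla\eta_k .
\]
Integration by parts turns the balance laws and all flux conditions into
\begin{equation}\label{eq:weak}
\langle\del_tu,\eta\rangle+\fa(u,\phi;\eta)+\langle C_m\del_tv,[\alpha\cdot\eta]\rangle_\Gamma+\int_\Gamma[j\cdot\eta]=0 .
\end{equation}

\section{Strong solutions}\label{sec:strong}

\noindent{\bfseries Outline of the proof strategy.}

{\bf Step 1.} We lift $(u,v)$ to the potential $\phi$ by solving a transmission problem. On a space of functionals, the membrane conditions then become part of an operator $A$ whose domain does not depend on the solution.

{\bf Step 2.} For a flat membrane and constant coefficients, we reduce the linear problem to a scalar equation for the capacitive current. Its symbol has positive real part.

{\bf Step 3.} Localization and a homotopy of the coefficients give maximal regularity of $A$.

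{\bf Step 4.} We add the channel currents and the variables $w$ and apply the theory of quasilinear evolution equations.

\head{Notation.}
We fix $q>3d$, with conjugate exponent $q'$. Function spaces on $\Omega_*$ are direct sums of the spaces on $\Omega_i$ and $\Omega_e$. We write $\rW^{-1,q}(\Omega_*)$ for the dual of $\rW^{1,q'}(\Omega_*)$, and $\rW^{-1/q}_q(\Gamma)$ for the dual of its trace space $\rW^{1/q}_{q'}(\Gamma)$. Pairings are bilinear, and spaces are complexified when needed. The letter $K$ denotes constants that may change from line to line. Set
\begin{align*}
\rX_0^\rI&=\rW^{-1,q}(\Omega_*;V)\times\rW_q^{-1/q}(\Gamma),&\rX_1^\rI&=\rW^{1,q}(\Omega_*;V)\times\rW_q^{1-1/q}(\Gamma),\\
\rY&=\rW_q^{1-3/q}(\Gamma)^M,&\rX_l&=\rX_l^\rI\times\rY\quad(l=0,1).
\end{align*}
The embedding $\rX_1^\rI\hookrightarrow\rX_0^\rI$ is dense and compact. By \cite{Ama:93,Tri:78},
\[
\rX_\gamma\coloneqq(\rX_0,\rX_1)_{1-1/q,q}=\rW_q^{1-2/q}(\Omega_*;V)\times\rW_q^{1-2/q}(\Gamma)\times\rY .
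\]
The components of elements of $\rX_\gamma$ are H\"older continuous with exponent
\[
\delta_0=1-(d+2)/q>1/q .
\]
Hence the set $\cU$ of all $(u,v,w)\in\rX_\gamma$ with $\inf c_k>0$ for all $k$ and $w(\Gamma)\subset\cO$ is open. Finally, $\E(J)=\rW^{1,q}(J;\rX_0)\cap\rL^q(J;\rX_1)$ for an interval $J$, and $\E^\rI(J)$ is defined in the same way.

\begin{defn}\label{def:sol}
A solution of \eqref{eq:bulk}--\eqref{eq:data} on $[0,T]$ consists of $x=(u,v,w)\in\E(0,T)$ with values in $\cU$ and $\phi\in\rL^q(0,T;\rW^{1,q}(\Omega_*))$ with the following properties. The initial data are attained. For almost every $t$, we have $[\phi]=v$, $\int_\Omega\phi=0$, $\del_tw=R$, and \eqref{eq:weak} for all $\eta\in\rW^{1,q'}(\Omega_*)^N$.
\end{defn}

\subsection{The lifting of the potential and the operator $A$}

Fix $\delta\in(1/q,1)$. We call $(D,b,\alpha)$ \emph{admissible} if the $D_k^r$ are positive constants, the $b_k^r\in\rC(\overline{\Omega_r})$ are strictly positive, and $\alpha^r\in\rC^\delta(\Gamma)^N$ satisfies $\alpha_k^r\ge0$ and $\alpha^r\cdot\one=1$. The admissible triples form a convex set. Until Section~\ref{ssec:main}, they are given and independent of time.

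\begin{lem}\label{lem:lift}
For $(u,v)\in\rX_1^\rI$, there is a unique $\phi=L(u,v)\in\rW^{1,q}(\Omega_*)$ with mean zero such that $[\phi]=v$ and $\fa(u,\phi;\theta\one)=0$ for all $\theta\in\rW^{1,q'}(\Omega)$. The formulas
\begin{align*}
\langle\Lambda(u,v),[\theta]\rangle_\Gamma&=\fa(u,\phi;\theta\one),&&\theta\in\rW^{1,q'}(\Omega_*),\\
\langle B(u,v),\eta\rangle&=\fa(u,\phi;\eta)-\langle\Lambda(u,v),[\alpha\cdot\eta]\rangle_\Gamma,&&\eta\in\rW^{1,q'}(\Omega_*)^N,
\end{align*}
define an operator $A=(B,C_m^{-1}\Lambda)\in\cL(\rX_1^\rI,\rX_0^\rI)$. Both $L$ and $A$ depend smoothly on $(D,b,\alpha)$.
\end{lem}

\begin{proof}
Extend $v$ boundedly to $\rW^{1,q}(\Omega_i)$, and by zero to $\Omega_e$. The difference of $\phi$ and this extension must lie in $\rW^{1,q}(\Omega)$ and solve a transmission problem with coefficient $\sigma=\sum_kD_kb_k$. Lemma~\ref{lem:trans} gives existence, uniqueness and boundedness of $L$.

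The jump maps $\rW^{1,q'}(\Omega_*)$ onto $\rW_{q'}^{1/q}(\Gamma)$ with kernel $\rW^{1,q'}(\Omega)$, so $\Lambda$ is well defined and bounded. Since $\delta>1/q$, functions in $\rC^\delta(\Gamma)$ are pointwise multipliers of $\rW_{q'}^{1/q}(\Gamma)$, so $B$ is bounded. As $\alpha^r\cdot\one=1$, the functional $B(u,v)$ vanishes on all $\eta=\theta\one$, that is, it is $V$-valued. The coefficients enter only through multilinear operations and one operator inverse, which gives smoothness.
\end{proof}

Test \eqref{eq:weak} with $\eta=\theta\one$. For $\theta\in\rW^{1,q'}(\Omega)$ we get $\phi=L(u,v)$, and for general $\theta$ we then get $C_m\del_tv+\Lambda(u,v)+j_0=0$. Substituting this back shows that \eqref{eq:weak} is equivalent to $\phi=L(u,v)$ together with
\begin{equation}\label{eq:abstract}
\del_t(u,v)+A(u,v)=F^\rI,\qquad F^\rI=\Bigl(\eta\mapsto-\int_\Gamma[(j-j_0\alpha)\cdot\eta],\ -\frac{j_0}{C_m}\Bigr).
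\end{equation}

\subsection{The subproblem with a flat membrane}

In this subsection the coefficients are constant on each side. Omitting the index $r$, we define
\[
S(s)=\sum_k\frac{D_kb_k}{s+D_k},\qquad H(s)=\frac1{S(s)}\sum_k\frac{\alpha_k}{s+D_k},\qquad
Z(s)=\frac1\pi\int_\R H\Bigl(\frac s{1+y^2}\Bigr)\frac{\mathrm dy}{1+y^2}.
\]
We shall see that $Z$ is the normalized impedance of a half-space of electrolyte.

\begin{lem}\label{lem:symbol}
The function $S$ has no zeros in $\{\Rep s\ge0\}$. There are $h>0$ and constants $K_l$ such that
\[
\Rep Z(s)\ge h,\qquad|s^lZ^{(l)}(s)|\le K_l\qquad\text{for }\Rep s\ge0,\ l\ge0 .
\]
\end{lem}

\begin{proof}
By conjugation, we may assume that $\operatorname{Im}s\ge0$. Every number $1/(s+D_k)$ then lies in the convex cone
\[
\{\zeta\ne0:-\pi/2<\arg\zeta\le0\}.
\]
Both $S(s)$ and $\sum_k\alpha_k/(s+D_k)$ are nontrivial combinations of these numbers with nonnegative coefficients, so they lie in the same cone. Hence they are nonzero, and their quotient satisfies $|\arg H(s)|<\pi/2$.

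Moreover, $H(s)\to1/\sigma>0$ as $|s|\to\infty$. By compactness, $\Rep H\ge h>0$ on the closed right half-plane. A rational function without poles in this half-plane or at infinity has $s^lH^{(l)}(s)$ bounded there for every $l$. Both properties pass to $Z$, which is an average of dilates of $H$ with respect to a probability measure.
\end{proof}

For $\omega\ge1$, we write $\del_\omega=\del_t+\omega$.

\begin{lem}\label{lem:flat}
Let $\Omega_i=\{x_d<0\}$ and $\Omega_e=\{x_d>0\}$. Suppose that
\[
(u,\phi)\in\rL^q(\R;\rW^{1,q}(\Omega_*;V\times\R)),\quad g\in\rL^q(\R;\rW_q^{-1/q}(\Gamma)),\quad F\in\rL^q(\R;\rW^{-1,q}(\Omega_*)^N)
\]
satisfy $g=C_m\del_\omega[\phi]$ and, for all $\eta\in\rW^{1,q'}(\Omega_*)^N$,
\begin{equation}\label{eq:flat}
\del_\omega\langle u,\eta\rangle+\fa(u,\phi;\eta)+\sum_k\int_{\Omega_*}D_k(u_k+b_k\phi)\eta_k+\langle g,[\alpha\cdot\eta]\rangle_\Gamma=\langle F,\eta\rangle .
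\end{equation}
Then $\|(u,\phi)\|+\|g\|\le K\|F\|$ in the norms of these spaces, with $K$ independent of $\omega$. The same estimate holds on $\R^d$, or on one half-space, for the problem without $g$.
\end{lem}

\begin{proof}
\step{1}{Each side separately.}
Fix a side $r$, and put $\epsilon_i=1$ and $\epsilon_e=-1$. Extend $u^r$, $\phi^r$ and $F^r$ evenly to $\R^d$. Then \eqref{eq:flat} gives
\[
\del_\omega u_k+D_k(1-\Delta)(u_k+b_k\phi)=\Phi_k\coloneqq F_k-2\epsilon_r\alpha_k\,g\otimes\delta_{\{x_d=0\}},\qquad\sum_ku_k=0 .
\]
Take the Fourier transform in $(t,x)$, with dual variables $(\xi_0,\xi)$, and write
\[
\lambda=\omega+\mathrm i\xi_0,\qquad\varrho=1+|\xi|^2,\qquad s=\lambda/\varrho .
\]
We solve for $\hat u_k$ and then use $\sum_k\hat u_k=0$. This yields
\begin{equation}\label{eq:sol}
\hat\phi=\frac1{\varrho S(s)}\sum_k\frac{\hat\Phi_k}{s+D_k},\qquad\hat u_k=\frac{\varrho^{-1}\hat\Phi_k-D_kb_k\hat\phi}{s+D_k}.
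\end{equation}
So $(\hat u,\hat\phi)$ arises from $\varrho^{-1}\hat\Phi$ through rational functions $f(s)$ that have no poles in $\{\Rep s\ge0\}$ or at infinity.

Let $\mathsf D$ be any product of distinct operators $\xi_l\del_{\xi_l}$, $0\le l\le d$. Then $|\mathsf Ds|\le K|s|$. Since all $s^lf^{(l)}(s)$ are bounded, the chain rule gives $|\mathsf Df(s)|\le K$, uniformly in $\omega$. By Lemma~\ref{lem:mult},
\begin{equation}\label{eq:oneside}
\|(u,\phi)\|\le K\|\Phi\|_{\rL^q(\R;\rW^{-1,q}(\R^d))}\le K(\|F\|+\|g\|).
\end{equation}
This already proves the last assertion of the lemma.

\step{2}{The equation for the capacitive current.}
Let $\kappa=(1+|\xi'|^2)^{1/2}$, where $\xi=(\xi',\xi_d)$. By \eqref{eq:sol}, the contribution of $g$ to the trace of $\phi^r$ has the symbol
\[
-\frac{\epsilon_r}\pi\int_\R\frac1\varrho H^r\Bigl(\frac\lambda\varrho\Bigr)\mathrm d\xi_d=-\frac{\epsilon_r}\kappa Z^r\Bigl(\frac\lambda{\kappa^2}\Bigr).
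\]
This is a direct computation for Schwartz functions $g$, and it extends by density. Let $f$ be the contribution of $F$ to $[\phi]$. By Step~1, its norm in $\rL^q(\R;\rW_q^{1-1/q}(\Gamma))$ is at most $K\|F\|$. Since $\widehat{[\phi]}=\hat g/(C_m\lambda)$, we arrive at
\begin{equation}\label{eq:bdry}
\Theta\,\hat g=\kappa\hat f,\qquad\Theta=\frac\kappa{C_m\lambda}+(Z^i+Z^e)\Bigl(\frac\lambda{\kappa^2}\Bigr).
\end{equation}

\step{3}{Inversion of $\Theta$.}
The first term of $\Theta$ has positive real part. So Lemma~\ref{lem:symbol} gives $|\Theta|\ge\Rep\Theta\ge h$. As $Z^i+Z^e$ is bounded, it follows that
\[
\frac{\kappa}{C_m|\lambda|}\le|\Theta|+K\le K|\Theta| .
\]
Therefore $|\mathsf D\Theta|\le K(\kappa/(C_m|\lambda|)+1)\le K|\Theta|$, and consequently $|\mathsf D(1/\Theta)|\le K$. By Lemma~\ref{lem:mult}, $1/\Theta$ is a multiplier on $\rL^q(\R;\rW_q^{-1/q}(\Gamma))$, uniformly in $\omega$. The symbol $\kappa$ maps $\rW_q^{1-1/q}(\Gamma)$ boundedly into $\rW_q^{-1/q}(\Gamma)$. Thus $\|g\|\le K\|F\|$, and \eqref{eq:oneside} completes the proof.
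\end{proof}

\begin{rem}
Suppose that negative weights are allowed and that
\[
Z_0\coloneqq\sum_r\frac{\sum_k\alpha_k^r/D_k^r}{\sum_kb_k^r}<0 .
\]
For $\lambda=\mu\kappa$ with $\mu>0$, we have $\Theta\to1/(C_m\mu)+Z_0$ as $\kappa\to\infty$, and this limit changes sign. So $\Theta$ has real zeros $\lambda\to\infty$. The flat problem then has exponential solutions with arbitrarily large growth rates.
\end{rem}

\subsection{The subproblem with a curved membrane}

\begin{prop}\label{prop:mr}
For every admissible triple, there is $\omega_0\ge1$ such that $\omega+A\colon\rX_1^\rI\to\rX_0^\rI$ is invertible for $\omega\ge\omega_0$. Moreover, $A$ has maximal $\rL^q$-regularity on bounded intervals.
\end{prop}

\begin{proof}
\step{1}{Localization.}
Let $x=(u,v)\in\E^\rI(\R)$ and $f=(f_1,f_2)=(\del_\omega+A)x$. Put $\phi=Lx$ and $g=C_m\del_\omega v$. Then $\Lambda x=C_mf_2-g$, and so
\[
\del_\omega\langle u,\eta\rangle+\fa(u,\phi;\eta)+\langle g,[\alpha\cdot\eta]\rangle_\Gamma=\langle F,\eta\rangle\coloneqq\langle f_1,\eta\rangle+C_m\langle f_2,[\alpha\cdot\eta]\rangle_\Gamma .
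\]
Let $\chi$ be a smooth function supported in a ball of radius $\ell$ around a point $p\in\overline\Omega$. Testing with $\chi\eta$ shows that $(\chi u,\chi\phi,\chi g)$ satisfies \eqref{eq:flat}, with the variable coefficients and on the curved domain. The right-hand side is $\chi F+T_\chi x$, where
\[
\langle T_\chi x,\eta\rangle=\sum_k\int_{\Omega_*}D_k\Bigl((u_k+b_k\phi)(\nabla\chi\cdot\nabla\eta_k+\chi\eta_k)-\eta_k(\nabla u_k+b_k\nabla\phi)\cdot\nabla\chi\Bigr).
\]
Also $\chi g=C_m\del_\omega[\chi\phi]$. The operator $T_\chi\colon\rX_1^\rI\to\rW^{-1,q}(\Omega_*)^N$ is compact, because the embeddings $\rW^{1,q}\hookrightarrow\rL^q\hookrightarrow\rW^{-1,q}$ are compact.

Suppose that $p\in\Gamma$. After a rigid motion, $p=0$ and $\Gamma$ is locally the graph of a function $\psi$ with $\nabla\psi(0)=0$. We flatten $\Gamma$ by $(x',x_d)\mapsto(x',x_d-\psi(x'))$. This map preserves volume, so the first term of \eqref{eq:flat} is unchanged. Freezing the coefficients at $p$ causes two errors.
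\begin{itemize}
\item The error in the bulk integrals is at most $o(1)\|(\chi u,\chi\phi)\|_{\rW^{1,q}}\|\eta\|_{\rW^{1,q'}}$ as $\ell\to0$, since $b^r$ and $\nabla\psi$ are continuous.
\item The error in the membrane term is $\langle\chi g,[\tilde\chi(\sqrt{1+|\nabla\psi|^2}\,\alpha-\alpha(p))\cdot\eta]\rangle$. Here $\tilde\chi$ is a standard cut-off at scale $\ell$ that equals one near the support of $\chi$. For $1/q<\delta'<\delta$, the factor in front of $\eta$ has $\rC^{\delta'}$-norm $O(\ell^{\delta-\delta'})$. So this error is at most $o(1)\|\chi g\|_{\rW_q^{-1/q}}\|\eta\|_{\rW^{1,q'}}$.
\end{itemize}
For small $\ell$, independent of $\omega$, both errors are absorbed by the left-hand side of the estimate in Lemma~\ref{lem:flat}. Points of $\del\Omega$ and of $\Omega_*$ are treated in the same way, using the last assertion of that lemma. Summing over a finite partition of unity and using $v=[\phi]$, we get
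\begin{equation}\label{eq:local}
\|x\|_{\rL^q(\R;\rX_1^\rI)}\le K\|f\|_{\rL^q(\R;\rX_0^\rI)}+K\sum_\chi\|T_\chi x\|_{\rL^q(\R;\rW^{-1,q})}.
\end{equation}

\step{2}{Absorption of the compact terms.}
A sequence that is bounded in $\rX_1^\rI$ and tends to zero in $\rX_0^\rI$ tends to zero weakly in $\rX_1^\rI$. By compactness of $T_\chi$, it follows that for every $\eps>0$,
\[
\|T_\chi x\|\le\eps\|x\|_{\rX_1^\rI}+K_\eps\|x\|_{\rX_0^\rI}.
\]
Furthermore,
\[
\omega\|x\|_{\rL^q(\R;\rX_0^\rI)}\le\|\del_\omega x\|_{\rL^q(\R;\rX_0^\rI)}\le\|f\|_{\rL^q(\R;\rX_0^\rI)}+K\|x\|_{\rL^q(\R;\rX_1^\rI)}.
\]
Choosing first $\eps$ small and then $\omega_0$ large, we deduce from \eqref{eq:local} that
\begin{equation}\label{eq:apriori}
\|x\|_{\rL^q(\R;\rX_1^\rI)}\le K\|(\del_\omega+A)x\|_{\rL^q(\R;\rX_0^\rI)},\qquad\omega\ge\omega_0 .
\end{equation}
Apply this to $\mathrm e^{\mathrm i\xi_0t}\vartheta(t/l)x_0$, where $x_0\in\rX_1^\rI$ and $0\ne\vartheta\in\rC_c^\infty(\R)$, and let $l\to\infty$. We obtain
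\begin{equation}\label{eq:res}
\|x_0\|_{\rX_1^\rI}\le K\|(\lambda+A)x_0\|_{\rX_0^\rI},\qquad\Rep\lambda\ge\omega_0 .
\end{equation}

\step{3}{Surjectivity.}
By \eqref{eq:res} and the compactness of $\rX_1^\rI\hookrightarrow\rX_0^\rI$, the operator $\lambda+A$ is semi-Fredholm for every $\lambda\in\C$ and every admissible triple. These parameters form a connected set, so the index is constant \cite[Sec.~IV.5]{Kat:95}.

We compute it for $D_k=1$ and $b_k=\alpha_k=1/N$. Then $L$ and $\Lambda$ depend only on $v$, and $A=\diag(-\Delta_{\mathrm N},C_m^{-1}\Lambda)$ with the weak Neumann Laplacian $\Delta_{\mathrm N}$ on $\Omega_*$. For $\mu>0$, the operator $\mu-\Delta_{\mathrm N}\colon\rW^{1,q}(\Omega_*)\to\rW^{-1,q}(\Omega_*)$ is invertible. Hence the form
\[
\int_{\Omega_*}\nabla\phi\cdot\nabla\theta+\mu\int_\Gamma[\phi][\theta]
\]
defines a Fredholm operator of index zero between the same spaces. Its kernel consists of the constants, because $\Omega$ is connected. So its range is the annihilator of the constants, which contains $\theta\mapsto\langle f_2,[\theta]\rangle_\Gamma$ for every $f_2\in\rW_q^{-1/q}(\Gamma)$. The jump $v$ of a corresponding solution $\phi$ satisfies $(\mu+\Lambda)v=f_2$.

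Thus $\omega+A$ is bijective for this triple and large $\omega$, and the index is zero. By \eqref{eq:res}, $\lambda+A$ is invertible for every admissible triple and $\Rep\lambda\ge\omega_0$. The same estimate shows that $-A$ generates an analytic semigroup.

\step{4}{Maximal regularity.}
If $f$ is an $\rX_0^\rI$-valued Schwartz function, then $\hat x=(\omega_0+\mathrm i\xi_0+A)^{-1}\hat f$ defines a solution $x\in\E^\rI(\R)$ of $(\del_{\omega_0}+A)x=f$. It is the convolution of $f$ with the semigroup generated by $-\omega_0-A$. By \eqref{eq:apriori} and density, $\omega_0+A$ has maximal $\rL^q$-regularity. On bounded intervals, the shift is removed by the factor $\mathrm e^{\omega_0t}$.
\end{proof}

\subsection{The addition of the membrane variables and the main result}\label{ssec:main}

For $x=(u,v,w)\in\cU$, let $A[x]$ be the operator of Lemma~\ref{lem:lift} with $b_k=z_k^2c_k$ and $\alpha=\alpha(c^i,c^e,v,w)$. This triple is admissible with $\delta=\delta_0$. By \eqref{eq:abstract}, the full problem reads
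\begin{equation}\label{eq:cauchy}
\del_tx+\cA(x)x=\cF(x),\qquad\cA(x)=\begin{pmatrix}A[x]&0\\0&0\end{pmatrix},\qquad\cF(x)=\begin{pmatrix}F^\rI\\R\end{pmatrix}.
\end{equation}

\begin{thm}[\bf Local strong well-posedness]\label{thm:local}
Let Assumption~\ref{asu} hold, and let $q>3d$. Let
\[
c_0\in\rW_q^{1-2/q}(\Omega_*)^N,\qquad v_0\in\rW_q^{1-2/q}(\Gamma),\qquad w_0\in\rW_q^{1-3/q}(\Gamma)^M
\]
satisfy $\inf c_{0,k}>0$, $\sum_kz_kc_{0,k}+\rho=0$ and $w_0(\Gamma)\subset\cO$. Then \eqref{eq:bulk}--\eqref{eq:data} has a unique solution on a maximal interval $[0,T_+)$ with $T_+>0$. It has the following properties.
\begin{enumerate}[(a)]
\item For $T<T_+$, the solution in $\E(0,T)$ depends locally Lipschitz continuously on the data in $\cU$.
\item We have $x\in\rC^\infty((0,T_+);\rX_1)$, and $c_k(t),\phi(t)\in\rW^{2,p}(\Omega_*)$ for $0<t<T_+$ and $d<p<q/3$. For these $t$, \eqref{eq:bulk} holds almost everywhere and \eqref{eq:membrane} holds at every point of $\Gamma$.
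\item Suppose that $T_+<\infty$ and that $c$ and $w$ take values in compact subsets of $(0,\infty)^N$ and $\cO$. Then there is no $\delta>1/q$ for which $c^i$, $c^e$ and $v$ are all uniformly $\delta$-H\"older continuous in space and time on $[0,T_+)$.
\end{enumerate}
In particular, this applies to models \textup{(I)} and \textup{(II)}.
\end{thm}

\begin{proof}
\step{1}{Existence and uniqueness.}
The map $x\mapsto(c^i|_\Gamma,c^e|_\Gamma,v,w)$ is affine and continuous from $\rX_\gamma$ to a product of copies of $\rW_q^{1-3/q}(\Gamma)$. This space is a Banach algebra that embeds into $\rC^{\delta_0}(\Gamma)$, and smooth functions act smoothly on it by superposition \cite[Ch.~5]{RS:96}. Also, the trace on $\rW^{1,q'}(\Omega_*)$ is bounded into $\rL^{q'}(\Gamma)$, so $F^\rI$ takes values in $\rX_0^\rI$. With Lemma~\ref{lem:lift}, we obtain
\[
(\cA,\cF)\in\rC^\infty\bigl(\cU;\cL(\rX_1,\rX_0)\times\rX_0\bigr).
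\]
By Proposition~\ref{prop:mr} and the diagonal form, every $\cA(x)$ has maximal $\rL^q$-regularity on bounded intervals. Lemma~\ref{lem:ql}(a) now gives existence, uniqueness, (a), and the time regularity in (b).

\step{2}{Spatial regularity.}
Fix $t>0$, and introduce the electrochemical potentials
\begin{equation}\label{eq:y}
y_k=\phi+z_k^{-1}\log c_k\in\rW^{1,q}(\Omega_*).
\end{equation}
Then $J_k=-D_kb_k\nabla y_k$. By \eqref{eq:weak}, $y_k$ is a weak solution of
\[
\Delta y_k=\frac{\del_tu_k}{D_kb_k}-\frac{\nabla b_k\cdot\nabla y_k}{b_k}\ \text{ in }\Omega_r,\qquad
\del_ny_k=-\frac{\alpha_k^rC_m\del_tv+j_k^r}{D_kb_k}\ \text{ on }\Gamma,
\]
with $\del_ny_k=0$ on $\del\Omega$. The first right-hand side lies in $\rL^{q/2}\subset\rL^p$. The second lies in $\rW_q^{1-3/q}(\Gamma)\subset\rW_p^{1-1/p}(\Gamma)$. Regularity for the Neumann problem gives $y_k\in\rW^{2,p}(\Omega_*)$.

Electroneutrality reads
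\begin{equation}\label{eq:implicit}
\sum_kz_k\mathrm e^{z_k(y_k-\phi)}+\rho=0 .
\end{equation}
The derivative of the left-hand side with respect to $\phi$ is $-\sum_kb_k<0$. Hence $\phi$ and $c$ are smooth functions of $y$ on each side. Since $p>d$, they belong to $\rW^{2,p}$, and their gradients are continuous up to the boundary. This proves (b).

\step{3}{Continuation.}
Suppose that (c) fails for some $\delta$. We may assume that $\delta\le\delta_0$. The function $R$ is bounded and Lipschitz on the range of the solution. So $w$ is Lipschitz in time, and Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
|\triangle w(t)|\le K\Bigl(|\triangle w_0|+\int_0^t\bigl(|\triangle c^i|+|\triangle c^e|+|\triangle v|\bigr)\,\mathrm ds\Bigr),
\end{equation}
where $\triangle$ denotes the difference of the values at two fixed points of $\Gamma$. Hence $w$ is uniformly $\delta$-H\"older continuous as well.

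For $1/q<\delta'<\delta$, the map $t\mapsto(b,\alpha)$ therefore extends continuously to $[0,T_+]$ with values in $\rC\times\rC^{\delta'}$, and all its values are admissible. So $t\mapsto A[x(t)]$ extends continuously to $[0,T_+]$. Also $F^\rI$ is bounded in $\rX_0^\rI$. By Proposition~\ref{prop:mr} and Lemma~\ref{lem:ql}(c), we get $(u,v)\in\E^\rI(0,T_+)$. In particular, $(u,v)$ converges in the trace space as $t\to T_+$.

Inserting \eqref{eq:gronwall} into the Slobodeckij seminorm shows that $w$ is bounded in $\rY$. Then $\del_tw=R$ is bounded in $\rY$, so $w$ converges in $\rY$. The limit of $x$ lies in $\cU$, which contradicts Lemma~\ref{lem:ql}(a).
\end{proof}

\section{Global solutions near rest states}\label{sec:global}

In this section, $\Omega_i$ and $\Omega_e$ are connected, and we consider models (I) and (II) with
\begin{equation}\label{eq:ohm}
I_k=G_k(c^i,c^e,v,m)\,(v-E_k-P_k),\qquad\del_tm_l=\frac{m_{\infty,l}(v)-m_l}{\tau_l(v)}.
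\end{equation}
Here $E_k=z_k^{-1}\log(c_k^e/c_k^i)$ is the Nernst potential, the $P_k$ are constants, all functions are smooth, and $G_k,\tau_l>0$. The case $P_k=0$ describes passive gated channels. For constant $G_k$, the term $-G_kP_k$ is a constant pump current. Note that $v-E_k=[y_k]$ with $y_k$ from \eqref{eq:y}.

\subsection{The rest states}

A \emph{rest state} is an element of $\cU$ such that $c^i$, $c^e$ and $v$ are constant, $v=E_k+P_k$ for all $k$, $m=m_\infty(v)$, and, in model (II), $\alpha^r=\beta^r$. These conditions do not involve $C_m$ or $\tau$.

\begin{lem}\label{lem:rest}
The equilibria of \eqref{eq:cauchy} in $\cU\cap\rX_1$ are exactly the rest states. Near each rest state, they form a smooth manifold of dimension $N-1$.
\end{lem}

\begin{proof}
Rest states are clearly equilibria. At an equilibrium, $R=0$ and hence $j_k^r=I_k$. Testing \eqref{eq:weak} with $\eta_k=y_k-P_k1_{\Omega_i}$ gives
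\[
\sum_k\int_{\Omega_*}D_kb_k|\nabla y_k|^2+\sum_k\int_\Gamma G_k([y_k]-P_k)^2=0 .
\]
So $y$ is constant on each side and $[y_k]=P_k$. By \eqref{eq:implicit}, $\phi$ and $c$ are constant on each side.

In a rest state, $c_k^i=c_k^e\mathrm e^{z_k(P_k-v)}$. The expression $\sum_kz_kc_k^e\mathrm e^{z_k(P_k-v)}+\rho^i$ has negative derivative in $v$. Hence electroneutrality in $\Omega_i$ determines $v$ as a smooth function of $c^e$. The vector $c^e$ varies in an open subset of the hyperplane $\sum_kz_kc_k^e+\rho^e=0$.
\end{proof}

\subsection{Spectral properties of the linearization}

Fix a rest state $x_*$ with membrane potential $v_*$. From now on $b,\beta,\nu,\alpha,G$ denote values at $x_*$, and $x=(u,v,w)$ denotes a perturbation. In model (II), we write $a^r$ for the perturbation of $\alpha^r$, and $\beta'u^r$ for the linearization of $\beta^r$. In model (I), we set $a=0$.

The gradients of a rest state and of its lifting vanish for all coefficients, so $\cA(\tilde x)x_*=0$ for every $\tilde x\in\cU$. The linearization is therefore
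\[
\cA_0=\cA(x_*)-\cF'(x_*).
\]
With $\phi=L(u,v)$, we now use the letter $y$ for the linearized potentials $y_k=\phi+u_k/b_k$. Since $u\cdot\one=0$,
\begin{equation}\label{eq:linvar}
\phi=\beta\cdot y,\qquad u_k=b_k(y_k-\beta\cdot y),\qquad v=[\beta\cdot y].
\end{equation}
The linearization of $I_k$ is $G_k[y_k]$. Hence $(\dot u,\dot v,\dot w)=-\cA_0x$ satisfies, for all $\eta$,
\begin{equation}\label{eq:lin}
\langle\dot u,\eta\rangle+\cD(y,\eta)+C_m\langle\dot v,[\alpha\cdot\eta]\rangle_\Gamma+C_mv_*\int_\Gamma[\dot a\cdot\eta]=0,
\end{equation}
where
\[
\cD(y,\eta)=\sum_k\int_{\Omega_*}D_kb_k\nabla y_k\cdot\nabla\eta_k+\sum_k\int_\Gamma G_k[y_k][\eta_k].
\]
Moreover, $\tau_l(v_*)\dot m_l=m_{\infty,l}'(v_*)v-m_l$, and in model (II) $\tau\dot a^r=\beta'u^r-a^r$.

\begin{prop}\label{prop:spec}
There is $\eps_0>0$, independent of $C_m$ and $\tau$, with the following property. Suppose that
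\begin{equation}\label{eq:small}
C_m\le\eps_0\ \text{ in model \textup{(I)}},\qquad C_m\le\eps_0\min\{1,\sqrt\tau\}\ \text{ in model \textup{(II)}}.
\end{equation}
Then $\dim\ker\cA_0=N-1$, $\rX_0=\ker\cA_0\oplus\operatorname{ran}\cA_0$, and $\sigma(\cA_0)\setminus\{0\}\subset\{\Rep\lambda>0\}$.
\end{prop}

\begin{proof}
In this proof, the constants $K$ are independent of $C_m$, $\tau$ and $\lambda$. We write $\|\cdot\|$ for the norm in $\rL^2(\Omega_*)$, and $\|\cdot\|_\Gamma$ for the norm in $\rL^2(\Gamma)$, summed over both traces where appropriate.

\step{1}{The essential spectrum.}
Let $\mathsf T$ be the diagonal matrix of the relaxation rates $1/\tau_l(v_*)$ and, in model (II), $1/\tau$. The operator $\lambda+\cA_0\colon\rX_1\to\rX_0$ differs from $\diag(\omega_0+A[x_*],\lambda+\mathsf T)$ by a compact operator. Indeed, every remaining term factors through one of the compact maps $\rX_1^\rI\hookrightarrow\rX_0^\rI$, $\rY\hookrightarrow\rL^q(\Gamma)^M$, or the trace from $\rX_1^\rI$ to copies of $\rW_q^{1-3/q}(\Gamma)$. By Proposition~\ref{prop:mr}, $\lambda+\cA_0$ is Fredholm of index zero for $\Rep\lambda\ge0$.

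\step{2}{The kernel.}
If $\cA_0x=0$, then \eqref{eq:lin} gives $\cD(y,\bar y)=0$. So $y$ is a constant vector on all of $\Omega$. Conversely, each constant vector defines an element of the kernel through \eqref{eq:linvar}, with $w$ determined by $\dot w=0$. This element vanishes exactly when $y\in\C\one$. Hence $\dim\ker\cA_0=N-1$.

In view of Step~1, it remains to prove the following claim:
\begin{equation}\label{eq:claim}
x\in\rX_1\cap\operatorname{ran}\cA_0,\quad(\lambda+\cA_0)x=0,\quad\Rep\lambda\ge0\qquad\Longrightarrow\qquad x=0 .
\end{equation}
For $\lambda\ne0$ the range condition is automatic, and for $\lambda=0$ the claim gives the direct sum. Let $x$ and $\lambda$ satisfy the hypotheses of \eqref{eq:claim}. Then \eqref{eq:lin} holds with $(\dot u,\dot v,\dot w)=\lambda x$, and in model (II) we have $a^r=\beta'u^r/(1+\tau\lambda)$. It suffices to show that $u=0$ and $v=0$, since then $w=0$.

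\step{3}{Coercivity.}
Taking constant $\eta$ in \eqref{eq:lin} shows that every element of $\operatorname{ran}\cA_0$ satisfies a linear conservation law. For our $x$, it reads
\[
\int_\Omega u_k+C_m\int_\Gamma[\alpha_k]v+C_mv_*\int_\Gamma[a_k]=0 .
\]
Since $|1+\tau\lambda|\ge1$, we get $|\int_\Omega u_k|\le KC_m(\|u\|_{\rH^1}+\|v\|_\Gamma)$.

Consider the quadratic form $\cD(y,\bar y)+\sum_k|\int_\Omega u_k|^2$ on $\rH^1(\Omega_*)^N$, with $u$ given by \eqref{eq:linvar}. If it vanishes, then $y$ is constant and
\[
0=\sum_k\bar y_k\int_\Omega u_k=\sum_k\int_\Omega|u_k|^2/b_k,
\]
so $y\in\C\one$. By Rellich's theorem, this form controls the square of the $\rH^1$-norm of $y$ modulo $\C\one$. It therefore controls $\|u\|_{\rH^1}^2+\|v\|_\Gamma^2$. For small $\eps_0$, we conclude that
\begin{equation}\label{eq:coerc}
\|u\|_{\rH^1}^2+\|v\|_\Gamma^2\le K\,\cD(y,\bar y).
\end{equation}

\step{4}{The energy identity.}
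Test \eqref{eq:lin} with $\bar y$, and write $u/b=(u_k/b_k)_k$. Using $u\cdot\one=a^r\cdot\one=0$ and $\alpha^r\cdot\one=1$, we obtain
\begin{equation}\label{eq:energy}
\lambda\Bigl(\sum_k\int_\Omega\frac{|u_k|^2}{b_k}+C_m\|v\|_\Gamma^2\Bigr)+\cD(y,\bar y)
=-C_m\lambda\int_\Gamma v\,[\alpha\cdot\bar u/b]-C_mv_*\lambda\int_\Gamma[a\cdot\bar u/b].
\end{equation}
We shall use two elementary facts. First, $|\lambda A_1+A_2|\ge(|\lambda|A_1+A_2)/\sqrt2$ for $A_1,A_2\ge0$ and $\Rep\lambda\ge0$. Second, the trace inequality $\|u\|_\Gamma^2\le K\|u\|\|u\|_{\rH^1}$ implies
\begin{equation}\label{eq:trace}
|\lambda|^{1/2}\|u\|_\Gamma^2\le K\bigl(|\lambda|\|u\|^2+\|u\|_{\rH^1}^2\bigr).
\end{equation}

\step{5}{Model \textup{(II)}.}
Here $\alpha=\beta$, so $\alpha\cdot u/b=0$, and the first term on the right of \eqref{eq:energy} vanishes. Moreover,
\[
\Bigl|\frac\lambda{1+\tau\lambda}\Bigr|\le\min\{|\lambda|,1/\tau\}\le(|\lambda|/\tau)^{1/2}.
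\]
Combining \eqref{eq:coerc}, \eqref{eq:energy} and \eqref{eq:trace}, we find
\[
|\lambda|\|u\|^2+\|u\|_{\rH^1}^2+\|v\|_\Gamma^2\le KC_m\tau^{-1/2}\bigl(|\lambda|\|u\|^2+\|u\|_{\rH^1}^2\bigr).
\]
For small $\eps_0$, this forces $u=0$ and $v=0$.

\step{6}{Model \textup{(I)}.}
Here $a=0$. By \eqref{eq:coerc} and \eqref{eq:energy},
\begin{equation}\label{eq:lowfreq}
\|u\|_{\rH^1}^2+\|v\|_\Gamma^2\le KC_m|\lambda|\bigl(\|u\|_{\rH^1}^2+\|v\|_\Gamma^2\bigr).
\end{equation}
It therefore suffices to exclude $|\lambda|\ge\lambda_1$ for some $\lambda_1$ independent of $C_m$.

Put $\psi=\nu\cdot y$, $\tilde y=y-\psi\one$ and $\pi=[\psi]$. Then $\nu\cdot\tilde y=0$. On each side, $u$ and $\tilde y$ are images of each other under constant matrices, namely
\[
\tilde y=u/b-(\nu\cdot u/b)\one,\qquad u_k=b_k(\tilde y_k-\beta\cdot\tilde y).
\]
Test \eqref{eq:lin} with the conjugate of $\tilde y$. The capacitive term vanishes because $\alpha=\nu$, and $\sum_kD_kb_k\nabla\tilde y_k=0$. This leaves
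\[
\lambda\sum_k\int_\Omega\frac{|u_k|^2}{b_k}+\sum_k\int_{\Omega_*}D_kb_k|\nabla\tilde y_k|^2=-\sum_k\int_\Gamma G_k(\pi+[\tilde y_k])\overline{[\tilde y_k]}.
\]
For $|\lambda|\ge1$, \eqref{eq:trace} now gives $|\lambda|^{1/2}\|u\|_\Gamma^2\le K\|u\|_\Gamma(\|\pi\|_\Gamma+\|u\|_\Gamma)$. For large $|\lambda|$, we get
\[
\|u\|_\Gamma\le K|\lambda|^{-1/2}\|\pi\|_\Gamma .
\]
Next, test \eqref{eq:lin} with $\bar\psi\one$ and use $v=\pi+[\beta\cdot\tilde y]$:
\[
\int_{\Omega_*}\sigma|\nabla\psi|^2+\Bigl(\sum_kG_k+C_m\lambda\Bigr)\|\pi\|_\Gamma^2=-\int_\Gamma\Bigl(\sum_kG_k[\tilde y_k]+C_m\lambda[\beta\cdot\tilde y]\Bigr)\bar\pi .
\]
Taking absolute values yields
\[
(1+C_m|\lambda|)\|\pi\|_\Gamma^2\le K|\lambda|^{-1/2}(1+C_m|\lambda|)\|\pi\|_\Gamma^2 .
\]
So there is $\lambda_1$, independent of $C_m$, such that $\pi=0$ for $|\lambda|\ge\lambda_1$. In that case the traces of $\tilde y$ vanish, so $v=0$, and the first identity of this step gives $u=0$. For $|\lambda|<\lambda_1$, we use \eqref{eq:lowfreq} with $K\eps_0\lambda_1<1$. This proves \eqref{eq:claim}.
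\end{proof}

\subsection{Main result: global existence and exponential convergence}

\begin{thm}[\bf Stability of rest states]\label{thm:global}
Let $q>3d$, and let $\Omega_i$ and $\Omega_e$ be connected. Consider model \textup{(I)} or \textup{(II)} with the kinetics \eqref{eq:ohm}. Let $x_*$ be a rest state, and assume \eqref{eq:small}. Then for every $\eps>0$ there is $\eps'>0$ with the following property. If $\|x_0-x_*\|_{\rX_\gamma}<\eps'$, then the solution with initial value $x_0$ is global, and $\|x(t)-x_*\|_{\rX_\gamma}<\eps$ for all $t\ge0$. Moreover, there are a rest state $x_\infty$ and constants $K,\mu>0$ such that
\[
\|x(t)-x_\infty\|_{\rX_\gamma}\le K\mathrm e^{-\mu t},\qquad t\ge0 .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rest}, the equilibria near $x_*$ form a smooth manifold of dimension $N-1$. Differentiating the equilibrium equation along this manifold shows that its tangent space at $x_*$ lies in $\ker\cA_0$. By Proposition~\ref{prop:spec}, the two spaces have the same dimension, so they coincide. That proposition also gives the remaining hypotheses of Lemma~\ref{lem:ql}(b), which proves the theorem.
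\end{proof}

\section{Conclusion}

We have shown that the electroneutral cell model of Mori, Jerome and Peskin and the KNP-EMI model are locally well-posed for large data, and that their rest states are stable for ohmic currents and small capacitance. The lifting and extrapolation scheme of \cite{BCST:26} handles the channel currents and the gating variables. The capacitive coupling is handled by Lemma~\ref{lem:symbol}, which requires only that no species carries a negative share of the capacitive current.

We have not proved global existence for large data. By Theorem~\ref{thm:local}(c), it would follow from H\"older estimates together with bounds that keep $c$ and $w$ inside the state space. The constant $\eps_0$ in \eqref{eq:small} is not explicit. Theorem~\ref{thm:global} also does not cover rest states in which gated channels carry a nonzero current, since stability then depends on the kinetics.

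\appendix
\section{Supplemental material}\label{sec:app}

We state here the published results used above. The first is the multiplier theorem of Marcinkiewicz and Lizorkin, see \cite{KW:04}. Its second assertion follows by commuting with Bessel potentials and by real interpolation \cite{Tri:78}.

\begin{lem}\label{lem:mult}
Let $1<q<\infty$, and let $f$ be a smooth function on $\R^{1+l}$ with $|\xi^\varsigma\del^\varsigma f(\xi)|\le K_0$ for all $\varsigma\in\{0,1\}^{1+l}$. Then $f$ is a Fourier multiplier on $\rL^q(\R^{1+l})$ with norm at most $KK_0$. The same holds on $\rL^q(\R;\rW_q^s(\R^l))$ for $s\in\R$.
\end{lem}

The next lemma is the $\rW^{1,q}$-theory of transmission problems. The version with Dirichlet conditions on $\del\Omega$ is \cite[Thm.~1.1]{ERS:07}. As $\Gamma$ does not meet $\del\Omega$, a cut-off combines it with the classical theory of the Neumann problem.

\begin{lem}\label{lem:trans}
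Let $2\le q<\infty$, and let $\sigma$ be uniformly continuous on $\Omega_i$ and on $\Omega_e$ with $\inf\sigma>0$. Then $\phi\mapsto(\theta\mapsto\int_\Omega\sigma\nabla\phi\cdot\nabla\theta)$ is an isomorphism from the mean-zero functions in $\rW^{1,q}(\Omega)$ onto the functionals on $\rW^{1,q'}(\Omega)$ that vanish on constants.
\end{lem}

Finally, let $\rX_1\hookrightarrow\rX_0$ be densely embedded Banach spaces and $1<q<\infty$, and define $\rX_\gamma$ and $\E$ as in Section~\ref{sec:strong}. An operator $A\in\cL(\rX_1,\rX_0)$ has \emph{maximal $\rL^q$-regularity on bounded intervals} if, for all $T<\infty$ and $f\in\rL^q(0,T;\rX_0)$, the problem $\del_tx+Ax=f$, $x(0)=0$, has a unique solution in $\E(0,T)$. Recall that $\E(0,T)\hookrightarrow\rC([0,T];\rX_\gamma)$.

\begin{lem}\label{lem:ql}
Let $\cU\subset\rX_\gamma$ be open, and let $(\cA,\cF)\in\rC^\infty(\cU;\cL(\rX_1,\rX_0)\times\rX_0)$. Assume that every $\cA(x)$ has maximal $\rL^q$-regularity on bounded intervals.
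\begin{enumerate}[(a)]
\item For $x_0\in\cU$, the problem $\del_tx+\cA(x)x=\cF(x)$, $x(0)=x_0$, has a unique maximal solution with values in $\cU$ that belongs to $\E(0,T)$ for all $T<T_+$. It depends locally Lipschitz continuously on $x_0$ and lies in $\rC^\infty((0,T_+);\rX_1)$. If $T_+<\infty$, then it has no limit in $\cU$ as $t\to T_+$.
\item Let $x_*\in\cU\cap\rX_1$ be an equilibrium, and let $\cA_0$ be the derivative of $x\mapsto\cA(x)x-\cF(x)$ at $x_*$. Suppose that the equilibria near $x_*$ form a finite-dimensional $\rC^1$-manifold in $\rX_1$ with tangent space $\ker\cA_0$ at $x_*$. Suppose also that $\rX_0=\ker\cA_0\oplus\operatorname{ran}\cA_0$ and $\sigma(\cA_0)\setminus\{0\}\subset\{\Rep\lambda>0\}$. Then $x_*$ is stable in $\rX_\gamma$, and solutions starting sufficiently close to $x_*$ are global and converge exponentially in $\rX_\gamma$ to an equilibrium.
\item Let $A\in\rC([0,T];\cL(\rX_1,\rX_0))$, and let every $A(t)$ have maximal $\rL^q$-regularity on bounded intervals. Then $\del_tx+A(t)x=f$, $x(0)=x_0$, has a unique solution in $\E(0,T)$ for all $f\in\rL^q(0,T;\rX_0)$ and $x_0\in\rX_\gamma$.
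\end{enumerate}
\end{lem}

Part (a) is contained in \cite[Secs.~5.1 and 5.2]{PS:16}, part (b) is \cite[Thm.~2.1]{PSZ:09}, and part (c) is proved in \cite{PSc:01}.

\end{document}
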